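\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Quantum spin systems on graphs of unbounded degree}
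\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quantum spin systems at high temperature on general graphs. For the Ising model, Fisher's inequality bounds correlations by a sum over self-avoiding walks, so a finite connective constant guarantees a high-temperature phase. For non-commuting interactions, the known general criteria depend on the maximum degree. We prove that Fisher's inequality holds for every quantum spin system, with a universal constant in the edge weights. In particular, if the interactions have norm at most one and the graph has connective constant $\mu$, then the KMS state is unique for $\beta<1/(200\mu)$, whatever the degrees, the external fields and the dimensions of the spins. The resulting temperature scale is of the right order on trees, where it is the branching number, and on planar graphs of maximum degree $\Delta$, where it is $\sqrt\Delta$. The main step is a union bound over paths that is valid for signed measures.
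\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The temperature at which a spin system orders reflects how fast the underlying graph branches. On an inhomogeneous graph, this rate can be far smaller than the maximum degree. This paper asks which of the two controls the high-temperature phase when the spins are quantum.

Let $G=(V,E)$ be a locally finite graph. A quantum spin system with pair interactions on $G$ is specified by the following data:
\begin{itemize}
\item for each site $x$, a finite-dimensional Hilbert space $\cH_x$ and a self-adjoint operator $h_x$ on it, the external field;
\item for each edge $xy$, a self-adjoint operator $h_{xy}$ on $\cH_x\otimes\cH_y$, the interaction.
\end{itemize}
These operators need not commute. When $G$ is finite, their sum is the Hamiltonian $H$, and the Gibbs state at inverse temperature $\beta>0$ is $\rho=e^{-\beta H}/\tr e^{-\beta H}$. When $G$ is infinite, the equilibrium states are the KMS states of the infinite-volume dynamics (see Section \ref{sec:kms}). We say that \emph{uniqueness holds at $\beta$} if this dynamics exists and has exactly one KMS state at inverse temperature $\beta$.

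For the ferromagnetic Ising model with couplings $J_e$, Fisher \cite{Fisher} proved in 1967 that
\begin{equation}\label{eq:fisher}
\langle\sigma_x\sigma_y\rangle\le\sum_{\gamma:x\to y}\ \prod_{e\in\gamma}\tanh(\beta J_e),
\end{equation}
where the sum is over self-avoiding walks. Let $c_n(x)$ be the number of self-avoiding walks of length $n$ from $x$, and let
\[
\mu(G)=\sup_{x\in V}\ \limsup_{n\to\infty}c_n(x)^{1/n}
\]
be the \emph{connective constant}. By \eqref{eq:fisher}, the Ising model with unit couplings is disordered when $\mu(G)\tanh\beta<1$. The degrees play no other role. For instance, a Galton--Watson tree has finite connective constant as soon as its offspring distribution has finite mean.

The proofs of \eqref{eq:fisher} and of its classical extensions use the positivity of Boltzmann weights, which is not available for general quantum interactions. The criteria known in the quantum case require $\beta$ to be small in terms of the maximum degree. This leaves open whether vertices of large degree can make a quantum system order at every temperature on a graph of finite connective constant. The following theorem shows that they cannot.

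\begin{theorem}\label{thm:mu}
Let $G$ be an infinite, connected, locally finite graph. For every quantum spin system on $G$ with $\|h_{xy}\|\le1$ for all edges $xy$, uniqueness holds at every
\[
\beta<\frac{1}{200\,\mu(G)}.
\]
\end{theorem}

We deduce this from a quantum version of \eqref{eq:fisher}, stated in Section \ref{sec:results}, which holds on every graph and allows many-body interactions.

\subsection{Background}

For classical systems, high-temperature behavior on general graphs is well understood. Bassalygo and Dobrushin \cite{BD} bounded the influence of a boundary condition by a sum over paths, and van den Berg and Maes \cite{BM} bounded it by a percolation probability. Lyons \cite{Lyons89} showed that the critical point of the Ising model on an arbitrary tree $T$ is given by $\br(T)\tanh\beta_c=1$, where $\br(T)$ is the branching number. On sparse random graphs, the Ising critical temperature is finite exactly when the degrees have finite second moment (see \cite{DGH}). Hayes \cite{Hayes} replaced the maximum degree in Dobrushin's condition by the spectral radius of the graph. For spatial mixing in terms of the connective constant, we refer to Sinclair, Srivastava and Yin \cite{SSY} and to Li and Yang \cite{LY}.

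For quantum systems, uniqueness at high temperature goes back to Greenberg \cite{Greenberg}; see \cite[Proposition 6.2.45]{BR}. The criterion was improved by Fr\"ohlich and Ueltschi \cite{FU}, and Drago, Pettinari and van de Ven \cite{DPV} gave one that is uniform in the dimension of the spins. For pair interactions, each of these requires
\begin{equation}\label{eq:dobrushin}
\beta\,\sup_x\sum_y\|h_{xy}\|
\end{equation}
to be small. Recent work covers all-to-all interactions. Bergamaschi \cite{Berg} proved fast mixing of quantum Gibbs samplers, and Putterman, Zlokapa and Cotler \cite{PZC} found the order of the zero-free disc for Pauli Hamiltonians. In these results a site may have many neighbors, but the temperature is still measured against the largest total interaction at a site. With couplings of unit strength and maximum degree $\Delta$, smallness of \eqref{eq:dobrushin} means $\beta=O(1/\Delta)$.

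The result closest to ours is that of Kliesch, Gogolin, Kastoryano, Riera and Eisert \cite{KGKRE}, which builds on an expansion of Hastings \cite{Hastings}. They proved decay of correlations on general graphs when $\beta$ is small compared with the inverse of the growth constant of \emph{lattice animals}, that is, of connected sets of edges. A vertex of degree $D$ lies in at least $\binom Dm$ animals of size $m$, so this constant is infinite when the degrees are unbounded.

The extension of high-temperature uniqueness to graphs of unbounded degree was taken up by K\k{e}pa and Kozitsky \cite{KK}. They treated a model of quantum particles that has a positive path measure, on graphs in which vertices of large degree are far apart. For the real-time dynamics, Chen and Lucas \cite{CL} proved a Lieb--Robinson bound that involves only self-avoiding walks. We know of no earlier bound of this kind for the thermal states of general quantum Hamiltonians.

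\subsection{Main results}\label{sec:results}

We now allow many-body interactions. Let $V$ be a countable set. Let $\cE$ be a family of finite subsets of $V$ of size at least two, such that each site belongs to finitely many of them. Each $e\in\cE$ carries a self-adjoint operator $h_e$ on $\bigotimes_{x\in e}\cH_x$, and for finite $\La\subset V$ we set
\[
H_\La=\sum_{x\in\La}h_x+\sum_{e\in\cE,\ e\subset\La}h_e .
\]
Let $G$ be the graph on $V$ in which two sites are adjacent if they lie in a common member of $\cE$. We give its edges the weights
\begin{equation}\label{def:q}
q_{xy}=\min\{1,\,200\,\beta J_{xy}\},\qquad\text{where}\quad J_{xy}=\sum_{e\supset\{x,y\}}\Big(\frac43\Big)^{|e|-2}\|h_e\|.
\end{equation}
For pair interactions, $J_{xy}=\|h_{xy}\|$.

A \emph{path} is a self-avoiding walk, and its weight $q(\gamma)$ is the product of the weights of its edges. For disjoint $X,Y\subset V$, a \emph{path from $X$ to $Y$} starts in $X$, ends in $Y$, and has no other vertex in $X\cup Y$. A \emph{cutset} is a set $\Pi$ of paths such that every path from $X$ to $Y$ has an initial segment in $\Pi$. We define
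\[
\Theta_q(X,Y)=\inf_{\Pi}\sum_{\gamma\in\Pi}q(\gamma),
\]
where the infimum is over cutsets. The set of all paths from $X$ to $Y$ is a cutset, so
\begin{equation}\label{eq:theta:saw}
\Theta_q(X,Y)\le\sum_{\gamma:X\to Y}\ \prod_{xy\in\gamma}\min\{1,\,200\,\beta J_{xy}\}.
\end{equation}
Thus the next theorem contains a quantum version of \eqref{eq:fisher}. We write $\rho_X$ for the restriction of a state to $X$ and $\|\cdot\|_1$ for the trace norm.

\begin{theorem}[Correlation bound]\label{thm:finite}
Let $V$ be finite, let $\beta>0$, and let $\rho$ be the Gibbs state of $H=H_V$. For all disjoint nonempty $X,Y\subset V$,
\begin{equation}\label{eq:corr}
\|\rho_{X\cup Y}-\rho_X\otimes\rho_Y\|_1\le2\,\Theta_q(X,Y).
\end{equation}
Moreover, if $B$ is any self-adjoint operator supported on $Y$ and $\rho'$ is the Gibbs state of $H+B$, then
\begin{equation}\label{eq:boundary}
\|\rho_X-\rho'_X\|_1\le2\,\Theta_q(X,Y).
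\end{equation}
\end{theorem}

In infinite volume, we obtain the following criterion.

\begin{theorem}[Uniqueness]\label{thm:kms}
Suppose that for every $x\in V$,
\begin{equation}\label{cond:theta}
\Theta_q(\{x\},V\setminus\La)\to0\qquad\text{as the finite set $\La$ increases to $V$.}
\end{equation}
Then uniqueness holds at $\beta$, and the Gibbs states of $H_\La$ converge to the KMS state.
\end{theorem}

On trees, this criterion is sharp up to a constant factor. For a graph $G$, let $\beta_*(G)$ be the largest $b\in[0,\infty]$ such that uniqueness holds at every $\beta\in(0,b)$ for every system on $G$ with pair interactions of norm at most one.

\begin{corollary}[Trees]\label{cor:tree}
For every infinite locally finite tree $T$,
\[
\frac1{200\br(T)}\le\beta_*(T)\le\artanh\frac1{\br(T)}.
\]
In particular, $\beta_*(T)>0$ if and only if $\br(T)<\infty$. For a supercritical Galton--Watson tree conditioned to survive, this holds almost surely if the offspring mean is finite and fails almost surely otherwise.
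\end{corollary}

The next corollary is a quantum counterpart of the spectral condition of \cite{Hayes}.

\begin{corollary}[Spectral condition]\label{cor:spectral}
Let $V$ be finite, and let $\|J\|$ be the operator norm of the matrix $(J_{xy})$, with zero diagonal. If $\beta\|J\|\le1/400$, then for all disjoint nonempty $X,Y\subset V$,
\[
\|\rho_{X\cup Y}-\rho_X\otimes\rho_Y\|_1\le4\sqrt{|X||Y|}\;2^{-\dist(X,Y)}.
\]
For pair interactions of norm at most one on a planar graph of maximum degree $\Delta$, this holds whenever $\beta\le1/(1400\sqrt\Delta)$. The order $\Delta^{-1/2}$ cannot be improved.
\end{corollary}

Finally, the bound \eqref{eq:theta:saw} is easy to average over a random environment.

\begin{corollary}[Random graphs and random couplings]\label{cor:random}
Consider pair interactions.
\begin{enumerate}
\item Let $w_1,\dots,w_n>0$, $\ell=\sum_xw_x$ and $\nu=\sum_xw_x^2/\ell$. Let $G$ be the random graph on $\{1,\dots,n\}$ that contains each edge $xy$ independently with probability $\min\{1,w_xw_y/\ell\}$. If $\beta\nu\le1/400$, then for all $x\ne y$,
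\[
\E\,\sup_H\|\rho_{\{x,y\}}-\rho_{\{x\}}\otimes\rho_{\{y\}}\|_1\le800\,\beta\,\frac{w_xw_y}{\ell},
\]
where the supremum is over all systems on $G$ with interactions of norm at most one.
\item Let $G$ be an infinite connected graph with $\mu(G)<\infty$, and let the norms $\|h_{xy}\|$ be independent copies of a random variable $J\in[0,\infty)$. If $\mu(G)\,\E\min\{1,200\beta J\}<1$, then uniqueness holds at $\beta$ almost surely. This condition holds for all small $\beta$, whatever the law of $J$.
\end{enumerate}
\end{corollary}

Part (1) covers power-law graphs with bounded second moment, whose maximum degree grows as a power of $n$. The scale $1/\nu$ is that of the Ising critical point on such graphs \cite{DGH}.

\begin{remark}
We have not optimized the constant $200$, and we claim no improvement of the known constants on regular lattices. Classically, the sum over paths can be replaced by a connection probability in Bernoulli percolation. We do not prove this stronger statement for quantum systems.
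\end{remark}

\subsection{Main ideas}

For $F\subset\cE$, let $f(F)$ be the unnormalized covariance between $X$ and $Y$ in the system that keeps only the interactions in $F$. As in \cite{KGKRE}, it is bilinear in two copies of $e^{-\beta H}$. We use just two properties of $f$. It vanishes when $F$ does not connect $X$ to $Y$, and by H\"older's inequality its mixed difference in any $k$ interactions is at most $\ep^k$, where $\ep$ is of order $\beta$. After M\"obius inversion, $f(\cE)$ is therefore the total mass of a measure on subsets of $\cE$ that lives on the sets connecting $X$ to $Y$, and that gives mass at most $\ep^{|S|}$ to the supersets of any $S$. If this measure were positive, a union bound over paths would finish the proof. But it is signed, and we have no useful bound on its total variation.

We use inclusion--exclusion in place of the union bound. Any branch that does not lead on to $Y$ cancels exactly, and what remains is a sum over \emph{backbones}, the unions of paths from $X$ to $Y$. This cancellation is familiar in network reliability \cite{SP}. It removes the factor $(1+\ep)^D$ that $D$ dead ends contribute to a sum over animals. We show that the sum over backbones is bounded by a sum over paths when the graph is \emph{light}, meaning that its vertices can be ordered so that each one is only weakly connected to the later ones. The proof compares each backbone with a percolation event, in the way that Kesten \cite{Kesten} counts lattice animals.

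A general graph is not light, and its backbones can outweigh its paths. If two vertices are joined by $D$ paths of length two, these paths have total weight $\ep^2D$, while their unions have total weight $(1+\ep^2)^D-1$. We therefore merge strongly connected vertices until the graph becomes light. The algorithm alternates between removing and merging vertices, as in strong-disorder renormalization \cite{DSFisher}; see also the cumulative merging of M\'enard and Singh \cite{MS}.

The difficulty is that merging creates new paths. One merge can trigger another, to any depth, so we cannot lose a constant factor in the edge weights at each round. We undo all the merges with a random construction, which turns a path of the merged graph into a path of the original graph. The edges of the resulting path are grouped, according to their origin, into a non-crossing partition. There are only exponentially many such partitions, so the total loss is a single constant per edge. The estimate that we obtain is an ordered form of Talagrand's spread condition \cite{Talagrand}.

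\subsection{Notation}

We record a walk as a sequence of directed edges. For edge weights $p$ and a sequence $a=(a_1,\dots,a_k)$ of directed edges, $p(a)$ is the product of their weights, and the empty product is $1$. A walk \emph{contains} $a$ if it traverses $a_1,\dots,a_k$ in this order, not necessarily consecutively.

For a partition $\cP$ of $V$, the multigraph $G/\cP$ has the classes of $\cP$ as its vertices and has the same edges as $G$. An edge inside a class becomes a loop. A path in $G/\cP$ visits each class at most once. We write $\Sigma^{\cP}_p(K,L)$ for the total $p$-weight of the paths in $G/\cP$ from the class $K$ to the class $L$. In particular, $\Sigma^\cP_p(K,K)=1$.

A set $F\subset\cE$ \emph{connects} $x$ to $y$ if there are sites $x=x_0,\dots,x_k=y$, with $k\ge0$, such that any two consecutive ones lie in a common member of $F$. It connects $X$ to $Y$ if it connects some $x\in X$ to some $y\in Y$.

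\subsection{Organization}

Section \ref{sec:prelim} collects the facts that we need on KMS states and perturbation series. Section \ref{sec:light} proves the signed union bound on light graphs, and Section \ref{sec:reduction} reduces general graphs to light ones. These two sections are purely combinatorial. We prove Theorems \ref{thm:finite} and \ref{thm:kms} in Section \ref{sec:proof}, and Theorem \ref{thm:mu} and the corollaries in Section \ref{sec:cor}. The appendix proves a lemma on random spanning trees.

\section{Preliminaries}\label{sec:prelim}

\subsection{KMS states and their perturbations}\label{sec:kms}

For finite $\La$, let $\fA_\La$ be the algebra of operators on $\bigotimes_{x\in\La}\cH_x$. Elements of these algebras are called \emph{local}, and $\fA$ is the norm completion of their union. Set
\[
\tau^\La_t(A)=e^{itH_\La}Ae^{-itH_\La}.
\]
We say that the infinite-volume dynamics exists if $\tau_t(A)=\lim_{\La\uparrow V}\tau^\La_t(A)$ exists in norm for all $A\in\fA$ and all real $t$, and defines a strongly continuous group of automorphisms.

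Given such a group $\tau$, a state $\omega$ is \emph{$(\tau,\beta)$-KMS} if $\omega(A\,\tau_{i\beta}(B))=\omega(BA)$ for all $A,B$ that are entire analytic for $\tau$. We use two standard facts; see \cite[Proposition 5.3.25 and Example 5.3.31]{BR}.

\begin{lemma}\label{lem:kms}
Let $\tau$ be a strongly continuous group of automorphisms of $\fA$.
\begin{enumerate}
\item Let $M_n$ be local self-adjoint operators such that $e^{itM_n}Ae^{-itM_n}\to\tau_t(A)$ for all $A$ and $t$. Extend the Gibbs state of $M_n$ to $\fA$ by the normalized trace on the other sites. Then every weak-$*$ limit point of these states is $(\tau,\beta)$-KMS.
\item Let $U$ be finite and let $M\in\fA_U$ be self-adjoint. If $\tau_t(A)=e^{itM}Ae^{-itM}$ for all $A\in\fA_U$ and all $t$, then every $(\tau,\beta)$-KMS state restricts on $\fA_U$ to the Gibbs state of $M$.
\end{enumerate}
\end{lemma}

If $\tau$ has generator $\delta$ and $P\in\fA$ is self-adjoint, let $\tau^P$ be the group generated by $\delta+i[P,\cdot\,]$. The following theorem is due to Araki \cite{Araki}; see also \cite[Theorem 5.4.4]{BR} and \cite[Section 5]{DJP}.

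\begin{lemma}[Araki]\label{lem:araki}
Let $\omega$ be a $(\tau,\beta)$-KMS state with GNS representation $(\cH_\omega,\pi_\omega,\Omega)$. There are $n$-linear maps $\Omega_n:\fA^n\to\cH_\omega$, with $\Omega_0=\Omega$ and
\[
\|\Omega_n(P_1,\dots,P_n)\|\le\frac{(\beta/2)^n}{n!}\,\|P_1\|\cdots\|P_n\|,
\]
such that the following holds. For self-adjoint $P\in\fA$, let $\Omega^P=\sum_{n\ge0}\Omega_n(P,\dots,P)$. Then
\[
\omega^P(A)=\langle\Omega^P,\pi_\omega(A)\Omega^P\rangle
\]
is a positive multiple of a $(\tau^P,\beta)$-KMS state.
\end{lemma}

\subsection{Power series in the couplings}\label{sec:series}

Suppose that $\cE$ is finite. For real variables $z=(z_e)_{e\in\cE}$, set
\[
P(z)=-\sum_{e\in\cE}z_eh_e .
\]
Adding $P(\one_{\cE\setminus F})$ to the Hamiltonian switches off the interactions outside $F$.

\begin{definition}
A power series $\Phi(z)=\sum_\alpha c_\alpha z^\alpha$ with coefficients in a Banach space has \emph{type $s$} if
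\[
\|c_\alpha\|\le\prod_{e\in\cE}\frac{(s\|h_e\|)^{\alpha_e}}{\alpha_e!}\qquad\text{for every multi-index $\alpha$.}
\]
\end{definition}

For a function $f$ on the subsets of $\cE$ and for $S\subset\cE$, define the mixed difference
\[
\nabla_Sf=\sum_{R\subset S}(-1)^{|R|}f(\cE\setminus R).
\]

\begin{lemma}\label{lem:type}\leavevmode
\begin{enumerate}
\item If $L_n$ is an $n$-linear map of norm at most $s^n/n!$ for each $n\ge0$, then the series $\sum_nL_n(P(z),\dots,P(z))$ has type $s$.
\item Let $\Phi$ and $\Phi'$ have types $s$ and $s'$. Their product under any real-bilinear map of norm at most one has type $s+s'$. If they take values in the same space and $s=s'$, then $(\Phi-\Phi')/2$ has type $s$.
\item If $\Phi$ has type $s$ and $f(F)=\Phi(\one_{\cE\setminus F})$, then $\|\nabla_Sf\|\le\prod_{e\in S}(e^{s\|h_e\|}-1)$ for all $S\subset\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
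In (1), the coefficient of $z^\alpha$ is a sum of $n!/\prod_e\alpha_e!$ values of $L_n$, where $n=\sum_e\alpha_e$. Each of them has norm at most $(s^n/n!)\prod_e\|h_e\|^{\alpha_e}$. Part (2) holds because type $s$ means coefficientwise domination by $\exp(s\sum_e\|h_e\|z_e)$.

For (3), note that $f(\cE\setminus R)$ is the sum of the $c_\alpha$ whose multi-index is supported in $R$. Hence $(-1)^{|S|}\nabla_Sf$ is the sum of the $c_\alpha$ whose multi-index has support exactly $S$. Summing the bounds on these coefficients gives the claim.
\end{proof}

\section{A signed union bound on light graphs}\label{sec:light}

In this section and the next, $V$ is finite and the edges of $G$ carry weights $p_{xy}\ge0$. An \emph{ordered partition} is a partition of $V$ together with a linear order on its classes.

\begin{definition}
Let $\cP$ be an ordered partition. An \emph{ascent} from a class $K$ is a path in $G/\cP$ from $K$ to a higher class, all of whose interior classes are lower than $K$. We call $\cP$ \emph{light} if, for every class $K$, the ascents from $K$ have total $p$-weight at most $1/4$.
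\end{definition}

We first show that no two classes of a light partition are strongly connected.

\begin{lemma}\label{lem:two}
If $\cP$ is light, then $\Sigma_p^\cP(K,L)\le1$ for all classes $K,L$.
\end{lemma}

\begin{proof}
We may assume that $K\ne L$. Take a path from $K$ to $L$ and let $M$ be its highest class. Cut the part from $K$ to $M$ each time it reaches a class higher than all the previous ones. This writes it as a concatenation of ascents. The same holds for the reversed part, from $L$ to $M$.

The concatenations of $k$ ascents that start from a given class have total weight at most $4^{-k}$. The two parts are not both empty, so
\[
\Sigma_p^\cP(K,L)\le\Big(\sum_{k\ge0}4^{-k}\Big)^2-1=\frac79. \qedhere
\]
\end{proof}

The following proposition is the union bound for light partitions.

\begin{proposition}\label{prop:light}
Let $X,Y\subset V$ be disjoint and nonempty, and let $\ep_e\ge0$ for $e\in\cE$. Let $f$ be a function from the subsets of $\cE$ to a normed space such that
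\begin{enumerate}
\item[(a)] $f(F)=0$ whenever $F$ does not connect $X$ to $Y$;
\item[(b)] $\|\nabla_Sf\|\le\prod_{e\in S}\ep_e$ for every $S\subset\cE$.
\end{enumerate}
Set
\begin{equation}\label{def:p}
r_e=3\Big(\frac43\Big)^{|e|-2}\ep_e,\qquad p_{xy}=\sum_{e\supset\{x,y\}}r_e .
\end{equation}
Let $\cP$ be light for these weights, and suppose that it has classes $K_X\supset X$ and $K_Y\supset Y$. Then
\[
\|f(\cE)\|\le\Sigma^\cP_p(K_X,K_Y).
\]
\end{proposition}

\begin{proof}
If $K_X=K_Y$, the claim is (b) with $S=\emptyset$. So assume that $K_X\neq K_Y$.

A \emph{chain} in $F\subset\cE$ is a sequence $K_0,e_1,K_1,\dots,e_k,K_k$ of classes $K_i$ and members $e_i$ of $F$ such that $e_i$ meets both $K_{i-1}$ and $K_i$. If such a chain exists, we say that $F$ \emph{links} $K_0$ to $K_k$. In a shortest chain between two classes, the $K_i$ are distinct and so are the $e_i$.

Let $g(F)=1$ if $F$ links $K_X$ to $K_Y$, and let $g(F)=0$ otherwise. By (a), $g(F)=0$ implies $f(F)=0$. Let $\mathsf B(F)$ be the union of the inclusion-minimal subsets of $F$ on which $g$ equals $1$. We call $S$ a \emph{backbone} if $S\ne\emptyset$ and $\mathsf B(S)=S$.

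\smallskip
\emph{Step 1: only backbones contribute.} Let
\[
\hat f(U)=\sum_{F\subset U}(-1)^{|U\setminus F|}f(F),
\]
and define $\hat g$ in the same way. By M\"obius inversion,
\[
f(F)=\sum_{U\subset F}\hat f(U),\qquad g(U)=\sum_{S\subset U}\hat g(S),\qquad\nabla_Sf=\sum_{U\supset S}\hat f(U).
\]
Since $g$ is increasing, $g(U)=0$ implies $\hat f(U)=0$. Therefore
\[
f(\cE)=\sum_U\hat f(U)g(U)=\sum_S\hat g(S)\,\nabla_Sf .
\]
We have $|\hat g(S)|\le2^{|S|}$ and $\hat g(\emptyset)=0$. If there is some $e\in S\setminus\mathsf B(S)$, then $g(F\cup\{e\})=g(F)$ for all $F\subset S$, and so $\hat g(S)=0$. Using (b), we get
\begin{equation}\label{eq:backbones}
\|f(\cE)\|\le\sum_{S\text{ backbone}}\ \prod_{e\in S}2\ep_e .
\end{equation}

\smallskip
\emph{Step 2: an auxiliary percolation.} Let $\xi$ be a random subset of $\cE$ that contains each $e$ meeting at least two classes independently with probability $r_e$, and contains no other $e$. These numbers are probabilities. Indeed, if $x,y\in e$ lie in different classes, then the edge $xy$ is an ascent from the lower one, so $r_e\le p_{xy}\le1/4$.

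Suppose that $\xi$ links a class $K$ to some higher class, and take a shortest chain in $\xi$ from $K$ to a higher class. Its interior classes are lower than $K$. Choosing $x_i\in e_i\cap K_{i-1}$ and $y_i\in e_i\cap K_i$, we obtain an ascent from $K$ with edges $x_iy_i$, and these edges lie in distinct members $e_i$ of $\xi$. A union bound over the ascent and the $e_i$ gives
\begin{equation}\label{eq:up}
\P(\xi\text{ links $K$ to a higher class})\le\sum_{\gamma\text{ ascent from }K}p(\gamma)\le\frac14 .
\end{equation}
The same argument gives
\begin{equation}\label{eq:perc}
\P(g(\xi)=1)\le\Sigma^\cP_p(K_X,K_Y).
\end{equation}

\smallskip
\emph{Step 3: the probability of a backbone.} Fix a backbone $S$, and let $\mathcal K$ be the set of classes that meet some member of $S$. Every member of $S$ meets at least two classes. The set $\mathcal K$ contains $K_X$ and $K_Y$, and $S$ links all its classes to one another. Hence
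\[
|\mathcal K|-1\le\sum_{e\in S}(|e|-1).
\]
Let $\mathcal D_K$ be the event that $\xi\setminus S$ does not link $K$ to any higher class. Let $\mathcal A_S$ be the event that $S\subset\xi$ and that $\mathcal D_K$ holds for every $K\in\mathcal K$ other than the highest one. The events $\mathcal D_K$ are decreasing and depend only on $\xi\setminus S$. By \eqref{eq:up}, each has probability at least $3/4$. Harris's inequality \cite{Harris} now gives
\begin{equation}\label{eq:AS}
\P(\mathcal A_S)\ge\prod_{e\in S}r_e\Big(\frac34\Big)^{|e|-1}=\prod_{e\in S}\frac94\,\ep_e\ge\prod_{e\in S}2\ep_e .
\end{equation}

We claim that $\mathsf B(\xi)=S$ on $\mathcal A_S$. Clearly $S=\mathsf B(S)\subset\mathsf B(\xi)$. Conversely, a minimal subset of $\xi$ on which $g=1$ consists of the members $e_1,\dots,e_k$ of a chain from $K_X$ to $K_Y$ with distinct classes. Suppose that they do not all lie in $S$, and let $e_i,\dots,e_j$ be a maximal run of members outside $S$. Then $K_{i-1}$ and $K_j$ are distinct elements of $\mathcal K$, and they are linked by $\xi\setminus S$. So $\mathcal D_K$ fails for the lower of the two. This contradiction proves the claim.

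It follows that the events $\mathcal A_S$ are disjoint, and each of them implies $g(\xi)=1$. Combining \eqref{eq:backbones}, \eqref{eq:AS} and \eqref{eq:perc}, we obtain
\[
\|f(\cE)\|\le\sum_{S\text{ backbone}}\P(\mathcal A_S)\le\P(g(\xi)=1)\le\Sigma^\cP_p(K_X,K_Y).\qedhere
\]
\end{proof}

\section{Reduction to light graphs}\label{sec:reduction}

In this section we show that every weighted graph has a light partition whose path sum is controlled by that of the original graph.

\begin{proposition}\label{prop:reduction}
Let $G$ be a finite graph with weights $p_{xy}\ge0$, and let $X,Y\subset V$ be disjoint and nonempty. Set $\bar p_{xy}=\min\{1,32p_{xy}\}$. There is an ordered partition $\cP$, light for the weights $p$, with classes $K_X\supset X$ and $K_Y\supset Y$ such that
\[
\Sigma^\cP_p(K_X,K_Y)\le\Theta_{\bar p}(X,Y).
\]
\end{proposition}

We construct $\cP$ in Section \ref{sec:algorithm} and prove the inequality in Section \ref{sec:lift}.

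\subsection{The merging algorithm}\label{sec:algorithm}

The sets that we merge are supplied by the following lemma. It is a consequence of known rounding results for the spanning tree polytope \cite{CVZ}, and we include a proof in Appendix \ref{app:tree}.

\begin{lemma}\label{lem:tree}
Let $\Gamma$ be a finite multigraph without loops on $N\ge2$ vertices, with edge weights $w_a\ge0$ whose sum is at least $N-1$. Then there are a set $O$ of at least two vertices and a random spanning tree $T$ of the induced multigraph $\Gamma[O]$ such that
\[
\P(S\subset T)\le\prod_{a\in S}w_a\qquad\text{for every set $S$ of edges.}
\]
\end{lemma}

The algorithm maintains a partition of $V$ in which each class is either \emph{active} or \emph{frozen}. An \emph{ear} is a path in the current quotient graph whose ends are two distinct active classes and whose interior classes are all frozen. We identify an ear with its reversal, and we say that it contains a sequence of directed edges if one of its two orientations does.

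\begin{definition}[Merging algorithm]
Start from the partition $\cP_0$ whose classes are $X$, $Y$ and the remaining single sites, all of them active. While there is an active class, perform one of the following steps.
\begin{itemize}
\item (\emph{Freeze.}) If the ears that end at some active class have total weight at most $1/4$, freeze one such class.
\item (\emph{Merge.}) Otherwise, let $\Gamma$ be the multigraph whose vertices are the active classes and whose edges are the ears, with weights $w_\gamma=8p(\gamma)$. Take a set $O$ as in Lemma \ref{lem:tree}, and replace the classes in $O$ by their union, which is active.
\end{itemize}
Let $\cP$ be the final partition, ordered so that the classes frozen earlier are lower.
\end{definition}

Let us check that the merge step is well defined. If no class can be frozen, then there is an ear, so the number $N$ of active classes is at least two. Each ear has two ends, so the total weight of $\Gamma$ exceeds $8\cdot\frac12\cdot\frac N4=N$. Thus Lemma \ref{lem:tree} applies. Every step reduces the number of active classes, so the algorithm stops. The partition $\cP$ is deterministic, since the random trees play no role in its construction.

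\begin{lemma}\label{lem:islight}
The ordered partition $\cP$ is light.
\end{lemma}

\begin{proof}
Frozen classes are never modified. Consider the moment at which a class $K$ is frozen. The classes of $\cP$ below $K$ are those already frozen, and the classes above $K$ are unions of the other active classes. So the ascents from $K$ in $G/\cP$ are, as sequences of edges, exactly the ears that start at $K$ at that moment. Their total weight is at most $1/4$.
\end{proof}

Suppose that there are $m$ merge steps. For $1\le t\le m$, let $O_t$ be the set of classes merged at the $t$-th one, and let $\cP_t$ be the resulting partition. Thus $\cP_m=\cP$. Let $\mathcal C_t$ be the set of ears at that step with both ends in $O_t$; these are paths in $G/\cP_{t-1}$. Lemma \ref{lem:tree} provides a random tree $T_t\subset\mathcal C_t$ spanning $O_t$, with
\begin{equation}\label{eq:Tt}
\P(S\subset T_t)\le\prod_{\gamma\in S}8p(\gamma)\qquad\text{for all }S\subset\mathcal C_t .
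\end{equation}

An edge may belong to ears from many different merge steps. The second part of the next lemma bounds its use over all steps together.

\begin{lemma}\label{lem:use}
Let $a=(a_1,\dots,a_k)$ be a sequence of directed edges of $G$.
\begin{enumerate}
\item For $k\ge0$, the paths from $K_X$ to $K_Y$ in $G/\cP$ that contain $a$ have total weight at most $p(a)$.
\item For $k\ge1$,
\[
\sum_{t=1}^m\ \sum_{\substack{\gamma\in\mathcal C_t\\ \gamma\text{ contains }a}}p(\gamma)\le p(a).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), delete $a_1,\dots,a_k$ from the path. This leaves $k+1$ paths in $G/\cP$ whose ends are prescribed by $a$. By Lemma \ref{lem:two}, the sum over each of them is at most $1$.

For (2), let $\gamma\in\mathcal C_t$. Its interior classes are frozen before step $t$, so they are distinct classes of $\cP$. Its two ends are merged at step $t$, and so they lie in a single further class of $\cP$. Hence $\gamma$ is a cycle in $G/\cP$, possibly of length one or two.

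The edge set of $\gamma$ determines the pair $(t,\gamma)$. Indeed, this set forms a path in $G/\cP_{t-1}$ and a cycle in $G/\cP_s$ for all $s\ge t$. So it cannot be the edge set of an ear at a later merge step.

If $\gamma$ contains $a$, then deleting $a_1,\dots,a_k$ from the cycle leaves $k$ paths in $G/\cP$, possibly of length zero. The $i$-th of them runs from the class of the head of $a_i$ to the class of the tail of $a_{i+1}$, with indices taken modulo $k$. These paths determine the edge set of $\gamma$, and hence the pair $(t,\gamma)$. Summing over them with Lemma \ref{lem:two} gives (2).
\end{proof}

\subsection{Lifting a path to the original graph}\label{sec:lift}

Let $W=\Sigma_p^\cP(K_X,K_Y)$. Proposition \ref{prop:reduction} is trivial if $W=0$, so assume that $W>0$. Let $\eta$ be a random path from $K_X$ to $K_Y$ in $G/\cP$, with $\P(\eta=\gamma)=p(\gamma)/W$. If $K_X=K_Y$, then $W=1$ and $\eta$ has length zero. Take $\eta,T_1,\dots,T_m$ to be independent.

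For $t=m,m-1,\dots,0$, we construct a path $\pi_t$ in $G/\cP_t$ from the class of $X$ to the class of $Y$. Each of its steps carries a label. We start with $\pi_m=\eta$ and give all its steps the label $*$.

Suppose that $\pi_t$ has been constructed, and let $M$ be the class created by the $t$-th merge. If $\pi_t$ avoids $M$, set $\pi_{t-1}=\pi_t$. Otherwise $\pi_t$ visits $M$ exactly once, and we proceed as follows.
\begin{enumerate}
\item Let $K\in O_t$ be the class that contains the head of the edge by which $\pi_t$ enters $M$, or that contains $X$ if $\pi_t$ starts at $M$. Let $L\in O_t$ be the class that contains the tail of the edge by which $\pi_t$ leaves $M$, or that contains $Y$ if $\pi_t$ ends at $M$.
\item At the visit to $M$, insert the ears that form the path from $K$ to $L$ in the tree $T_t$. Give the steps of each inserted ear $\gamma$ the label $(t,\gamma)$. The result is a walk in $G/\cP_{t-1}$ from the class of $X$ to the class of $Y$.
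\item Erase the loops of this walk in chronological order, and keep the labels of the remaining steps. The resulting path is $\pi_{t-1}$.
\end{enumerate}
By the choice of $\cP_0$, the path $\pi_0$ is a path from $X$ to $Y$ in $G$.

\begin{lemma}\label{lem:spread}
For every $n\ge0$ and every sequence $a=(a_1,\dots,a_n)$ of directed edges,
\[
\P(\pi_0\text{ contains }a)\le\frac{32^n\,p(a)}{W}.
\]
\end{lemma}

\begin{proof}
List the labels of the steps in order, and put one extra label $*$ at the front. Throughout the construction, this list has the following two properties.
\begin{enumerate}
\item[(i)] The steps labeled $*$ form a subsequence of $\eta$. If the label $(t,\gamma)$ occurs, then $\gamma\in T_t$, and the steps with this label form a subsequence of one orientation of $\gamma$.
\item[(ii)] The list has no subsequence of the form $u,v,u,v$ with $u\ne v$.
\end{enumerate}
Indeed, both hold at the start, and both are preserved when steps are deleted. Each ear is inserted at most once, as a block of consecutive steps with a new label. This clearly preserves (i). It preserves (ii) because, just after the insertion, no other label lies between two occurrences of the new one.

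Suppose that $\pi_0$ contains $a$. Give each index $i\in\{1,\dots,n\}$ the label of the step $a_i$, and give the index $0$ the label $*$. By (ii), grouping the indices by label gives a non-crossing partition of $\{0,\dots,n\}$. The number of such partitions is the Catalan number $\frac1{n+2}\binom{2n+2}{n+1}$, which is at most $4^n$.

Fix such a partition, with blocks $I_0\ni0$ and $I_1,\dots,I_k$. Let $a^{(j)}$ be the subsequence of $a$ indexed by $I_j\setminus\{0\}$. By (i), this partition can arise only if both of the following events occur:
\begin{itemize}
\item $\eta$ contains $a^{(0)}$;
\item there are \emph{distinct} pairs $(t_1,\gamma_1),\dots,(t_k,\gamma_k)$ such that, for each $j$, the ear $\gamma_j$ belongs to $T_{t_j}$ and contains $a^{(j)}$.
\end{itemize}
These two events are independent. By Lemma \ref{lem:use}(1), the first has probability at most $p(a^{(0)})/W$. By \eqref{eq:Tt} and the independence of the trees, given distinct pairs satisfy $\gamma_j\in T_{t_j}$ for all $j$ with probability at most $\prod_j8p(\gamma_j)$. So by Lemma \ref{lem:use}(2), the second event has probability at most $\prod_{j=1}^k8p(a^{(j)})$.

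Since $k\le n$, each partition contributes at most $8^np(a)/W$. Summing over the partitions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
The partition $\cP$ is light by Lemma \ref{lem:islight}. For a path $\gamma$ in $G$, apply Lemma \ref{lem:spread} to the subsequence of those edges $xy$ of $\gamma$ for which $32p_{xy}<1$. This gives
\[
\P(\gamma\text{ is an initial segment of }\pi_0)\le\bar p(\gamma)/W .
\]
If $\Pi$ is a cutset, then $\pi_0$ always has an initial segment in $\Pi$. Hence $1\le\sum_{\gamma\in\Pi}\bar p(\gamma)/W$. Taking the infimum over $\Pi$ gives $W\le\Theta_{\bar p}(X,Y)$.
\end{proof}

\section{Proof of Theorems \ref{thm:finite} and \ref{thm:kms}: correlations and uniqueness}\label{sec:proof}

We first put the results of the last two sections in the form in which they will be used.

\begin{proposition}\label{prop:main}
Let $V$ be finite, and let $X,Y\subset V$ be disjoint with $X$ nonempty. Let $\Phi$ be a power series of type $2\beta$ such that $\Phi(\one_{\cE\setminus F})=0$ whenever $F$ does not connect $X$ to $Y$. Then
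\[
\|\Phi(0)\|\le\Theta_q(X,Y),
\]
with $q$ as in \eqref{def:q}.
\end{proposition}

\begin{proof}
If $Y$ is empty, then $\Phi(0)=0$. Otherwise, by Lemma \ref{lem:type}(3), the function $f(F)=\Phi(\one_{\cE\setminus F})$ satisfies the hypotheses of Proposition \ref{prop:light} with $\ep_e=e^{2\beta\|h_e\|}-1$. Define $p$ by \eqref{def:p}, and take $\cP$ from Proposition \ref{prop:reduction}. Then
\[
\|\Phi(0)\|=\|f(\cE)\|\le\Sigma^\cP_p(K_X,K_Y)\le\Theta_{\bar p}(X,Y).
\]
It remains to check that $\bar p_{xy}\le q_{xy}$. This is clear if $q_{xy}=1$. If $q_{xy}<1$, then every $e\supset\{x,y\}$ has $2\beta\|h_e\|<1/100$, and so $\ep_e\le2.02\,\beta\|h_e\|$. Hence $32p_{xy}\le96\cdot2.02\,\beta J_{xy}\le q_{xy}$.
\end{proof}

\subsection{Finite systems}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $D(z)=e^{-\beta(H+P(z))}/\tr e^{-\beta H}$, so that $D(0)=\rho$. The Duhamel expansion gives
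\[
D(z)=\sum_{n\ge0}(-\beta)^n\int\rho^{s_0}P(z)\rho^{s_1}\cdots P(z)\rho^{s_n}\,ds_1\cdots ds_n .
\]
The integral is over $s_0,\dots,s_n\ge0$ with $s_0+\dots+s_n=1$, a region of volume $1/n!$. By H\"older's inequality for Schatten norms,
\[
\|\rho^{s_0}P_1\rho^{s_1}\cdots P_n\rho^{s_n}\|_1\le\|P_1\|\cdots\|P_n\| .
\]
So by Lemma \ref{lem:type}(1), $D$ has type $\beta$ for the trace norm. Write $D_X$ for the partial trace of $D$ over $V\setminus X$. Partial traces do not increase the trace norm. Hence, by Lemma \ref{lem:type}(2), the series
\[
\Phi=\tfrac12\big[(\tr D)\,D_{X\cup Y}-D_X\otimes D_Y\big]
\]
has type $2\beta$.

Suppose that $F$ does not connect $X$ to $Y$. Let $z=\one_{\cE\setminus F}$, and let $U$ be the set of sites that $F$ connects to $X$. Then $X\subset U$ and $Y\cap U=\emptyset$, and each member of $F$ lies either in $U$ or in $V\setminus U$. So $D(z)$ is the tensor product of an operator on $U$ and an operator on $V\setminus U$, which gives $\Phi(z)=0$. Proposition \ref{prop:main} now yields \eqref{eq:corr}.

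For \eqref{eq:boundary}, define $D'$ in the same way with $H+B$ in place of $H$. It also has type $\beta$, so
\[
\Phi'=\tfrac12\big[(\tr D')\,D_X-(\tr D)\,D'_X\big]
\]
has type $2\beta$. Take $F$, $z$ and $U$ as above. Since $B$ acts outside $U$, the operators $D(z)$ and $D'(z)$ are tensor products whose factors on $U$ are both proportional to $e^{-\beta M}$, where
\begin{equation}\label{def:M}
M=\sum_{x\in U}h_x+\sum_{e\in F,\ e\subset U}h_e .
\end{equation}
Hence $\Phi'(z)=0$, and Proposition \ref{prop:main} yields \eqref{eq:boundary}.
\end{proof}

\subsection{The infinite-volume dynamics}\label{sec:dynamics}

We now assume \eqref{cond:theta}. Let $X\subset\La$ be finite and nonempty. A union of cutsets for the sites of $X$ is a cutset for $X$, so
\begin{equation}\label{eq:thetaX}
\Theta_q(X,V\setminus\La)\le\sum_{x\in X}\Theta_q(\{x\},V\setminus\La)\to0\qquad\text{as }\La\uparrow V .
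\end{equation}

Let $\cE_\La$ be the finite set of members of $\cE$ that meet $\La$. Let $\La^+$ be the union of $\La$ and these members, and set $Y=\La^+\setminus\La$. For the rest of this section, we apply Section \ref{sec:series} and Proposition \ref{prop:main} with $(\La^+,\cE_\La)$ in place of $(V,\cE)$. The paths from $X$ to $Y$ in this finite system are the paths from $X$ to $V\setminus\La$ in $G$, with the same weights. So the bound in Proposition \ref{prop:main} is at most $\Theta_q(X,V\setminus\La)$.

Suppose that $F\subset\cE_\La$ does not connect $X$ to $Y$, and let $U$ be the set of sites that $F$ connects to $X$. Then $X\subset U\subset\La$, and
\begin{equation}\label{eq:decouple}
\text{every $e\in\cE$ that meets $U$ either lies in $\cE_\La\setminus F$, or lies in $F$ and is contained in $U$.}
\end{equation}
Thus adding $P(\one_{\cE_\La\setminus F})$ decouples $U$ from all other sites, and it leaves on $U$ the Hamiltonian $M$ of \eqref{def:M}.

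\begin{lemma}\label{lem:dynamics}
The infinite-volume dynamics $\tau$ exists. Every local $A$ is in the domain of its generator $\delta$, and $\delta(A)=i[H_{\La'},A]$ for all sufficiently large finite $\La'$.
\end{lemma}

\begin{proof}
Let $A\in\fA_X$ with $\|A\|\le1$, let $|t|\le\beta$, and let $\La_1,\La_2\supset\La^+$ be finite. For $j=1,2$, set
\[
\Phi_j(z)=e^{it(H_{\La_j}+P(z))}A\,e^{-it(H_{\La_j}+P(z))} .
\]
The $n$-th term of the Dyson series of $\Phi_j$ is an integral of $n$ nested commutators with time translates of $P(z)$, over a simplex of volume $|t|^n/n!$. So $\Phi_j$ has type $2|t|$, and $\Phi=(\Phi_1-\Phi_2)/2$ has type $2\beta$.

If $F$ does not connect $X$ to $Y$, then \eqref{eq:decouple} gives $\Phi_j(\one_{\cE_\La\setminus F})=e^{itM}Ae^{-itM}$ for both values of $j$. Proposition \ref{prop:main} therefore gives
\[
\|\tau_t^{\La_1}(A)-\tau_t^{\La_2}(A)\|\le2\,\Theta_q(X,V\setminus\La).
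\]
By \eqref{eq:thetaX}, $\tau_t^{\La'}(A)$ converges as $\La'\uparrow V$, uniformly in $|t|\le\beta$. The maps $\tau_t^{\La'}$ are isometries, so the same holds for every $A\in\fA$. The identity $\tau_t^{\La'}=(\tau^{\La'}_{t/k})^k$ extends the convergence to all real $t$. The limit is a group of automorphisms, and it is strongly continuous because the convergence is uniform near $t=0$.

Finally, for local $A$, the operator $A'=i[H_{\La'},A]$ does not depend on $\La'$ once $\La'$ is large. Passing to the limit in $\tau^{\La'}_t(A)-A=\int_0^t\tau_s^{\La'}(A')\,ds$ shows that $\delta(A)=A'$.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:kms}}

By Lemmas \ref{lem:dynamics} and \ref{lem:kms}(1), every limit point of the Gibbs states of $H_\La$ is $(\tau,\beta)$-KMS. The state space is weak-$*$ compact. So it suffices to show that any two $(\tau,\beta)$-KMS states $\omega_1$ and $\omega_2$ are equal.

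We keep the notation of Section \ref{sec:dynamics}. Let $A\in\fA_X$ with $\|A\|\le1$, and set
\[
\Phi(z)=\tfrac12\Big[\omega_1^{P(z)}(A)\,\omega_2^{P(z)}(1)-\omega_1^{P(z)}(1)\,\omega_2^{P(z)}(A)\Big].
\]
By Lemmas \ref{lem:araki} and \ref{lem:type}, the perturbed vectors have type $\beta/2$. Hence each of the four factors above has type $\beta$, and $\Phi$ has type $2\beta$.

Suppose that $F$ does not connect $X$ to $Y$, and let $P=P(\one_{\cE_\La\setminus F})$. By Lemma \ref{lem:dynamics} and \eqref{eq:decouple}, the generator of $\tau^P$ agrees with $i[M,\cdot\,]$ on $\fA_U$. So for $C\in\fA_U$, the function $s\mapsto\tau^P_{t-s}(e^{isM}Ce^{-isM})$ has derivative zero, and $\tau^P_t(C)=e^{itM}Ce^{-itM}$. Lemmas \ref{lem:araki} and \ref{lem:kms}(2) now give
\[
\frac{\omega_1^P(A)}{\omega_1^P(1)}=\frac{\tr(Ae^{-\beta M})}{\tr e^{-\beta M}}=\frac{\omega_2^P(A)}{\omega_2^P(1)} .
\]
Thus $\Phi(\one_{\cE_\La\setminus F})=0$. By Proposition \ref{prop:main},
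\[
|\omega_1(A)-\omega_2(A)|=2|\Phi(0)|\le2\,\Theta_q(X,V\setminus\La).
\]
Letting $\La\uparrow V$ and using \eqref{eq:thetaX}, we find that $\omega_1$ and $\omega_2$ agree on local operators. Hence they are equal. \qed

\section{Proof of Theorem \ref{thm:mu} and the corollaries}\label{sec:cor}

We use two observations. A cutset between $x$ and $V\setminus\La$ remains a cutset when $\La$ grows, so $\Theta_q(\{x\},V\setminus\La)$ is nonincreasing in $\La$. Also, if $\La$ contains the ball of radius $n$ around $x$, then the paths of length $n$ from $x$ form a cutset, so
\begin{equation}\label{eq:ball}
\Theta_q(\{x\},V\setminus\La)\le\sum_{\gamma\text{ from }x,\ |\gamma|=n}q(\gamma).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mu}]
The right side of \eqref{eq:ball} is at most $c_n(x)(200\beta)^n$, which tends to $0$ when $200\beta\mu(G)<1$. So Theorem \ref{thm:kms} applies.
\end{proof}

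\begin{proof}[Proof of Corollary \ref{cor:tree}]
Root the tree at $x$. Recall from \cite{Lyons90} that $\br(T)$ does not depend on the root, and that it is the infimum of those $\lambda$ for which
\[
\inf_C\sum_{y\in C}\lambda^{-\dist(x,y)}=0 .
\]
Here $C$ ranges over the sets of vertices that meet every infinite path from $x$. For such a set $C$, K\"onig's lemma shows that only finitely many vertices can be reached from $x$ without meeting $C$. Once $\La$ contains $x$ and these vertices, the paths from $x$ to the vertices of $C$ form a cutset between $x$ and $V\setminus\La$. Taking $\lambda=1/(200\beta)$, we see that \eqref{cond:theta} holds when $200\beta\br(T)<1$. This proves the lower bound.

For the upper bound, take spins of dimension two with $h_x=0$ and $h_{xy}=-\sigma_x\sigma_y$, where $\sigma_x$ is the diagonal matrix with entries $1$ and $-1$. Add to $H_\La$ the boundary field of the plus or of the minus boundary condition. All terms commute, so the evolution of a local operator depends neither on $\La$ nor on the boundary condition once $\La$ is large. By Lemma \ref{lem:kms}(1), the limiting plus and minus states are KMS states of the same dynamics. By Lyons's theorem \cite{Lyons89}, they are different when $\br(T)\tanh\beta>1$.

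The last statement follows because, almost surely on survival, the branching number of a Galton--Watson tree equals its offspring mean \cite{Lyons90}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spectral}]
Let $Q=200\beta J$, so that $\|Q\|\le1/2$, and let $d=\dist(X,Y)$. Bounding the sum over paths in \eqref{eq:theta:saw} by a sum over all walks, we get
\[
\Theta_q(X,Y)\le\sum_{k\ge d}\langle\one_X,Q^k\one_Y\rangle\le2\sqrt{|X||Y|}\;2^{-d}.
\]
The first claim now follows from \eqref{eq:corr}.

The edges of a planar graph can be oriented so that all out-degrees are at most $3$. Its adjacency matrix is then $N+N^{\top}$, where $N$ is nonnegative with row sums at most $3$ and column sums at most $\Delta$. So $\|J\|\le2\sqrt{3\Delta}$, and $\beta\le1/(1400\sqrt\Delta)$ implies $\beta\|J\|\le1/400$.

For sharpness, let $\Delta\ge4$ and replace each edge of a large box in $\Z^2$ by $\lfloor\Delta/4\rfloor$ paths of length two. The resulting graph is planar and has maximum degree at most $\Delta$. In the Ising model on this graph, summing over the new spins gives the Ising model on the box at inverse temperature $\lfloor\Delta/4\rfloor\artanh(\tanh^2\beta)$. This model has long-range order when $\beta\ge C/\sqrt\Delta$, for a universal constant $C$.
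\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:random}]
In (1), summing over the interior vertices shows that the expected number of paths of length $k$ from $x$ to $y$ is at most $\nu^{k-1}w_xw_y/\ell$. By \eqref{eq:theta:saw} and \eqref{eq:corr}, the expectation in question is at most
\[
2\,\frac{w_xw_y}\ell\sum_{k\ge1}(200\beta)^k\nu^{k-1}\le800\,\beta\,\frac{w_xw_y}\ell .
\]

In (2), the right side of \eqref{eq:ball} has expectation $c_n(x)(\E\min\{1,200\beta J\})^n$, which tends to $0$. By monotonicity in $\La$, condition \eqref{cond:theta} holds almost surely for each $x$, and hence almost surely for all $x$ at once. So Theorem \ref{thm:kms} applies. Finally, $\E\min\{1,200\beta J\}\to0$ as $\beta\to0$ by dominated convergence.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:tree}: random spanning trees}\label{app:tree}

The argument is randomized pipage rounding \cite{AS,CVZ}. For edge weights $u$ and a set $U$ of vertices, write $u[U]$ for the total weight of the edges with both ends in $U$.

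Among the sets of at least two vertices, choose $O$ to maximize $\kappa=w[O]/(|O|-1)$. By assumption, $\kappa\ge1$. The weights $u=w/\kappa\le w$ on the edges of $\Gamma[O]$ then satisfy
\begin{equation}\label{eq:polytope}
u\ge0,\qquad u[O]=|O|-1,\qquad u[U]\le|U|-1\quad\text{for all nonempty }U\subset O .
\end{equation}
It suffices to prove the following claim. For any finite loopless multigraph on a set $O$ with $|O|\ge2$, and any weights $u$ satisfying \eqref{eq:polytope}, there is a random spanning tree $T$ with $\P(S\subset T)\le\prod_{a\in S}u_a$ for all $S$.

We use induction on $|O|$ and, for fixed $|O|$, on the number of edges of positive weight. Call $U$ \emph{tight} if $2\le|U|<|O|$ and $u[U]=|U|-1$.

\smallskip
\emph{Case 1: there is a tight set $U$.} The weights on the edges inside $U$ satisfy \eqref{eq:polytope} with $U$ in place of $O$. The remaining weights satisfy \eqref{eq:polytope} in the multigraph obtained by contracting $U$ to a point and deleting the loops. This is because $u[U']-u[U]\le|U'|-|U|$ for all $U'\supset U$, with equality when $U'=O$. Both multigraphs have fewer vertices than $O$, and at least two. Take independent random trees in them, as given by the induction hypothesis. Their union has the required property.

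\smallskip
\emph{Case 2: there is no tight set.} If only one edge has positive weight, then \eqref{eq:polytope} forces $|O|=2$ and forces this weight to be $1$. We take $T$ to be that edge.

Otherwise, choose two edges $a$ and $b$ of positive weight, and let $u^s=u+s(\one_a-\one_b)$. The values of $s$ for which $u^s$ satisfies \eqref{eq:polytope} form a compact interval $[s_-,s_+]$ with $s_-<0<s_+$. At each endpoint, either one of the weights of $a$ and $b$ vanishes, or some set is tight. So the claim holds for $u^{s_-}$ and for $u^{s_+}$, by the induction hypothesis or by Case 1.

Choose $s\in\{s_-,s_+\}$ at random with mean zero, and then choose $T$ according to the law for $u^s$. For every $S$, the function $s\mapsto\prod_{c\in S}u^s_c$ is either affine or a nonnegative multiple of $(u_a+s)(u_b-s)$. It is therefore concave, and Jensen's inequality gives
\[
\P(S\subset T)\le\E\prod_{c\in S}u_c^s\le\prod_{c\in S}u_c .
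\]
This proves the claim, and with it the lemma. \qed

\end{document}
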